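\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\qed{\hfill $\Box$\medskip}
\def\pf{\noindent{\it Proof.} }
\def\IR{{\bf R}}
\def\IC{{\bf C}}
\def\IH{{\bf H}}
\def\IP{{\bf P}}
\def\bA{{\mathbf A}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cU{{\cal U}}
\def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\diag{{\rm diag}\,}

\begin{document}

\title{Optimal quantum codes for two error operators and
the non-emptiness of joint higher rank numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\medskip\noindent{\large{\bf Abstract}}

We prove that any three Hermitian matrices of size at least $4k-3$ have a
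non-empty joint rank $k$-numerical range, and that $4k-3$ cannot be lowered.
This settles Weaver's quantum Tur\'an conjecture for operator systems of
dimension four, in every rank. Consequently, every quantum channel on $M_n$
with two error operators has an error correcting code of dimension
$\lceil n/4\rceil$, which is best possible for each $n$. The proof combines a
global minimization argument with the topology of real cubic curves. For $m$
Hermitian matrices, we lower the sufficient size from $(m+1)k-1$ to
$(m+1)k-\lfloor\sqrt m\rfloor$, and further when $m$ is large. For $k\ge3$
and $m\ge k^2-1$, our bound is the exact size from which the Knill--Laflamme
least squares function has no spurious local minimum. Thus local minimization
alone cannot prove the general conjecture.

\medskip
{\bf AMS Subject Classification} 15A60, 47A12, 14P25, 81P68.

{\bf Keywords} Quantum error correction, joint higher rank numerical range,
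operator system, quantum Tur\'an problem, real cubic curve.

\section{Introduction}

Noise on an $n$-level quantum system is described by a {\it quantum channel}
$$\Phi(R)=\sum_{i=1}^p T_iRT_i^*,\qquad \sum_{i=1}^pT_i^*T_i=I_n,$$
where $T_1,\dots,T_p\in M_n$ are the {\it error operators}. A subspace of
$\IC^n$ is a {\it quantum error correcting code} if a second channel undoes
the action of $\Phi$ on all states supported there. Knill and Laflamme
\cite{KL} showed that the codes are exactly the subspaces on which every
product $T_i^*T_j$ compresses to a scalar.

Write $\cU_k$ for the set of $n\times k$ matrices $X$ with $X^*X=I_k$. The
{\it joint rank $k$-numerical range} of $\bA=(A_1,\dots,A_m)\in M_n^m$ is
$$\Lambda_k(\bA)=\{(a_1,\dots,a_m): \hbox{ some } X\in\cU_k \hbox{ has }
X^*A_jX=a_jI_k \hbox{ for all } j\}.$$
So $\Phi$ has a $k$-dimensional code precisely when this set is non-empty for
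the tuple of products $T_i^*T_j$. The first question about $\Lambda_k(\bA)$
is therefore how large $n$ must be to guarantee that it contains a point.
Let $N(m,k)$ be the least $n$ such that $\Lambda_k(\bA)\ne\emptyset$ for all
$m$-tuples of $n\times n$ Hermitian matrices. Compressing to a subspace shows
that the same then holds in every larger dimension, finite or not.

Refining an argument of Knill, Laflamme and Viola \cite{KLV}, Li and Poon
\cite[Proposition 2.4]{LP} proved that $N(m,k)\le(k-1)(m+1)^2$ for $k>1$.
For commuting matrices, Tverberg's theorem \cite{Tv} shows that
$n\ge(m+1)(k-1)+1$ is enough, and no smaller bound is possible. Weaver
\cite{W} conjectured, in the equivalent language of quantum Tur\'an numbers,
that non-commutativity costs nothing:
\begin{equation}\label{conj}
N(m,k)=(m+1)(k-1)+1 .
\end{equation}
This is elementary for $m=1$. For $m=2$ it is a theorem of Li, Poon and Sze
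\cite{LPS}, obtained in 2007 from a description of $\Lambda_k$ as an
intersection of half planes. No such description exists for $m=3$, because
$\Lambda_k(A_1,A_2,A_3)$ can be a sphere \cite[Example 2.6]{LP}. Recently,
Zhang \cite{Z} proved that $N(m,k)\le(m+1)k-1$ (we quote this result from
\cite{Liu}), and Liu \cite{Liu} proved (\ref{conj}) for $k=2$. To our
knowledge, (\ref{conj}) has been open for every pair $m\ge3$, $k\ge3$.

The main purpose of this paper is to prove (\ref{conj}) for $m=3$:
$$N(3,k)=4k-3\qquad\hbox{for all } k\ge1 .$$
This is the case that governs a general channel with two error operators,
that is, a system whose environment is a single qubit. For instance, every
such channel on nine levels has a code of dimension three. For arbitrary $m$
we show that
$$N(m,k)\le(m+1)k-\lfloor\rho(m,k)\rfloor,\qquad
\rho(m,k)=\begin{cases}\sqrt m & \hbox{if } m\le k^2,\\[1mm]
(m+k^2)/(2k)&\hbox{if } m\ge k^2,\end{cases}$$
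which improves Zhang's bound for all $m\ge4$. We do not prove (\ref{conj}) in
general; it remains open when $m\ge4$ and $k\ge3$.

Like Zhang and Liu, we minimize the sum of squares of the traceless parts of
the compressions and add up second variations. A precursor of this method is
Roudneff's proof of Tverberg's theorem \cite{R}. Our treatment of a residual
of rank two uses Liu's quaternionic variations. The main new step concerns a
residual of rank three. There we exchange one vector of the candidate code
for another vector that need not be close to it. The possible exchanges are
indexed by a real plane cubic, and the topology of this curve forces one of
them to succeed. This step is close in spirit to Vinnikov's work \cite{V} on
definite determinantal representations.

The sections are arranged as follows. Section 2 collects the conditions
satisfied by local and global minimizers. Section 3 proves the bound for
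arbitrary $m$, and shows that it is the exact limit of the local method when
$k\ge3$ and $m\ge k^2-1$. Section 4 treats three matrices and gives the
consequences for quantum codes.

The span of the products $T_i^*T_j$ contains $I_n$, is closed under adjoints,
and has dimension at most $p^2$. It is therefore spanned by $I_n$ and $p^2-1$
Hermitian matrices. For this reason $A_1,\dots,A_m$ will be Hermitian
throughout. They are not assumed to be linearly independent.

\section{Basic properties of minimizers}

We begin with the known lower bound; see \cite[Proposition 2.1]{W}.

\begin{example}\label{lower}\rm
Let $P_0,\dots,P_m$ be orthogonal projections of rank less than $k$ with sum
$I_n$. They exist whenever $n\le(m+1)(k-1)$. If $X\in\cU_k$ and
$X^*P_jX$ is scalar for $j=1,\dots,m$, then so is $X^*P_0X$. A scalar
$k\times k$ matrix of rank less than $k$ is zero, so
$I_k=\sum_jX^*P_jX=0$, which is absurd. Hence $N(m,k)\ge(m+1)(k-1)+1$.
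\end{example}

For $M\in M_k$, let $M^\circ=M-k^{-1}(\tr M)I_k$, and let $\|\cdot\|$ be the
Frobenius norm. Define
$$F(X)=F_{\bA}(X)=\sum_{j=1}^m\|(X^*A_jX)^\circ\|^2,\qquad X\in\cU_k .$$
Then $\Lambda_k(\bA)\ne\emptyset$ if and only if $F$ has a zero. The function
$F$ depends only on the range of $X$, and it does not change when multiples
of $I_n$ are added to the $A_j$.

Fix $X\in\cU_k$ with $F(X)>0$. After adding multiples of $I_n$, we assume
that the matrices
$$Z_j=X^*A_jX$$
have trace zero. The following notation is used in the rest of the paper.
\begin{itemize}
\item $V\subseteq\IC^k$ is the sum of the ranges of the $Z_j$, and
$q=\dim V$. A non-zero traceless Hermitian matrix has rank at least two, so
$2\le q\le k$.
\item $r=(m+1)k-n$. The space $\cN=\ker X^*$ has dimension $mk-r$.
\item $B:\cN\to(\IC^k)^m$ is the map $By=(X^*A_1y,\dots,X^*A_my)$, and
$L=B(\cN)$.
\item $L_Z=\{(w_1,\dots,w_m)\in(\IC^k)^m:\sum_jZ_jw_j=0\}$. This space has
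dimension $mk-q$.
\item $t\otimes u=(t_1u,\dots,t_mu)$ for $t\in\IC^m$ and $u\in\IC^k$.
\end{itemize}
A {\it variation} is an $n\times k$ matrix $Y$ with columns in $\cN$. Put
$$R_j(Y)=X^*A_jY+Y^*A_jX,\qquad H(Y)=\sum_j\tr(Z_jY^*A_jY).$$
We call $Y$ {\it admissible} if every $R_j(Y)$ is a scalar matrix.

\begin{proposition}\label{local}
{\rm (a)} $X$ is a critical point of $F$ if and only if $L\subseteq L_Z$.

{\rm (b)} If $X$ is a local minimizer of $F$, then every admissible $Y$
satisfies
\begin{equation}\label{second}
H(Y)\ge\sum_j\|YZ_j\|^2 .
\end{equation}
\end{proposition}

\pf For a variation $Y$ and real $s$, let
$X_s=(X+sY)(I_k+s^2Y^*Y)^{-1/2}\in\cU_k$. Then
$$X_s^*A_jX_s=Z_j+sR_j(Y)+s^2\Big(Y^*A_jY-\frac12(Y^*YZ_j+Z_jY^*Y)\Big)
+O(s^3).$$
Since $Z_j$ is traceless, it follows that
\begin{eqnarray}
F(X_s)&=&F(X)+4s\,\re\sum_j\tr(Z_jX^*A_jY)\nonumber\\
&&+\,s^2\Big(\sum_j\|R_j(Y)^\circ\|^2+2H(Y)-2\sum_j\|YZ_j\|^2\Big)+O(s^3).
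\label{expand}
\end{eqnarray}
The map sending $Y$ to the range of $X+Y$ is a chart of the Grassmannian. So
$X$ is critical if and only if the linear term vanishes for all $Y$. Taking
$Y=yv^*$ with $y\in\cN$ and $v\in\IC^k$, we see that this means
$\sum_jZ_jX^*A_jy=0$ for all $y\in\cN$. This proves (a). At a local minimizer
the coefficient of $s^2$ is non-negative, which gives (b). \qed

\begin{proposition}\label{inj}
If $X$ is a local minimizer of $F$, then $B$ is injective. Consequently, $L$
has codimension $r-q$ in $L_Z$, and $2\le q\le r$.
\end{proposition}

\pf Suppose $By=0$. Then $Y=yv^*$ is admissible for every $v\in\IC^k$, and
(\ref{second}) reads
$$\sum_j(y^*A_jy)(v^*Z_jv)\ge\|y\|^2\sum_j\|Z_jv\|^2 .$$
Summing over an orthonormal basis of $\IC^k$ gives $0\ge\|y\|^2F(X)$, so
$y=0$. Thus $\dim L=mk-r$, and $L\subseteq L_Z$ by Proposition \ref{local}.
\qed

We will use injectivity in the following way. If $M_1,\dots,M_m\in M_k$
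satisfy $(M_1v,\dots,M_mv)\in L$ for all $v\in\IC^k$, then there is a unique
variation $Y$ with $X^*A_jY=M_j$ for all $j$.

The next result needs global minimality.

\begin{proposition}\label{exchange}
Let $X$ be a global minimizer of $F$. Suppose that $u\in V$ is a unit vector,
$t\in\IC^m$, and $0\ne y\in\cN$ satisfies $By=t\otimes u$. Then
$$(y^*A_1y,\dots,y^*A_my)\notin{\rm span}_{\IR}\{\re t,\im t\}.$$
\end{proposition}

\pf Otherwise there is $\eta\in\IC$ with $y^*A_jy+2\,\re(\eta t_j)=0$ for all
$j$. Put
$$A_j'=A_j-XZ_jX^*,\qquad x=\bar\eta Xu+y,\qquad
X'=X(I_k-uu^*)+\|x\|^{-1}xu^* .$$
Then $X'\in\cU_k$. We have $X^*A_j'X=0$ and $X^*A_j'y=t_ju$, so
$$(I_k-uu^*)X^*A_j'x=0\quad\hbox{ and }\quad
x^*A_j'x=2\,\re(\eta t_j)+y^*A_jy=0 .$$
Hence $X'^*A_j'X'=0$. This says that $X'^*A_jX'=D^*Z_jD$, where
$$D=X^*X'=I_k-uu^*+cuu^*,\qquad c=\bar\eta/\|x\| .$$
Since $y\ne0$, we have $|c|<1$. Therefore
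$$F(X')\le\sum_j\|Z_jD\|^2=F(X)-(1-|c|^2)\sum_j\|Z_ju\|^2 .$$
The last sum is positive because $V^\perp$ is the common kernel of the $Z_j$.
This contradicts the minimality of $F(X)$. \qed

\section{Local minimizers and a bound for arbitrary $m$}

Observe that the number $\rho(m,k)$ of Section 1 is the minimum of
$(m+x^2)/(2x)$ over $0<x\le k$. In particular, $\rho(m,k)\ge\sqrt m$.

\begin{theorem}\label{general}
If $n\ge(m+1)k-\rho(m,k)$, then every local minimizer of $F$ is a zero of
$F$. In particular, $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

\pf Suppose $X$ is a local minimizer with $F(X)>0$, and let $P$ be the
orthogonal projection of $\IC^k$ onto $V$. By Proposition \ref{inj}, there
are $\ell^1,\dots,\ell^{r-q}\in(\IC^k)^m$ such that
$$L=\Big\{w\in L_Z:\sum_j(\ell_j^h)^*w_j=0\ \hbox{ for }
h=1,\dots,r-q\Big\}.$$
Consider the following equations for $\mu\in\IR^m$:
$$\sum_j\mu_jZ_j=0,\qquad \sum_j\mu_jP\ell_j^h=0\quad(h=1,\dots,r-q).$$
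The traceless Hermitian operators on $V$ form a real space of dimension
$q^2-1$. So the number of real linear conditions is at most
$$q^2-1+2q(r-q)=2qr-q^2-1 .$$
This is less than $m$, since $r\le\rho(m,k)\le(m+q^2)/(2q)$. Choose a
non-zero solution $\mu$. Then $\mu\otimes v\in L$ for all $v\in V$. Hence
there is a non-zero variation $Y_0=Y_0P$ with $X^*A_jY_0=\mu_jP$ for all $j$.

Let $C_1,\dots,C_{q^2}$ be an orthonormal basis of the real space of
skew-Hermitian matrices $C=PCP$. It is also an orthonormal basis of the
complex space $PM_kP$, so
$$\sum_aC_a^*MC_a=(\tr M)P\qquad\hbox{for all } M\in PM_kP .$$
Each $Y_0C_a$ is admissible, because $X^*A_jY_0C_a=\mu_jC_a$ is
skew-Hermitian. We have
$$\sum_aH(Y_0C_a)=\sum_j\tr(Y_0^*A_jY_0)\,\tr Z_j=0,\qquad
\sum_{a,j}\|Y_0C_aZ_j\|^2=\|Y_0\|^2F(X)>0 .$$
This contradicts (\ref{second}). The last assertion follows because $F$
attains its minimum on the compact set $\cU_k$. \qed

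For $k=2$, Liu \cite{Liu} showed that positive local minima are absent all
the way down to the size in (\ref{conj}). The situation is different for
$k\ge3$.

\begin{theorem}\label{limit}
Suppose $k\ge3$, $m\ge k^2-1$, and $k\le n<(m+1)k-\rho(m,k)$. Then there is
an $m$-tuple $\bA$ of $n\times n$ Hermitian matrices for which $F_{\bA}$ has
a local minimizer $X$ with $F_{\bA}(X)>0$.
\end{theorem}

The hypotheses hold for $n=(m+1)(k-1)+1$ whenever $k\ge3$ and $m\ge k^2-1$.
So a proof of (\ref{conj}) must use more than local minimality of $F$.

\medskip
\pf The integer $r=(m+1)k-n$ satisfies $r\ge k$ and $2kr>m+k^2$. That is,
$m-k^2+1\le2k(r-k)$. We can thus choose $\ell_j^h\in\IC^k$, for
$k^2\le j\le m$ and $1\le h\le r-k$, so that the $m-k^2+1$ vectors
$(\ell_j^1,\dots,\ell_j^{r-k})$ are linearly independent over $\IR$. Let
$G_1,\dots,G_{k^2-1}$ be a basis of the traceless Hermitian $k\times k$
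matrices, and let $G_j=0$ for $j\ge k^2$. The $r$ linear equations
$$\sum_jG_jw_j=0,\qquad\sum_{j\ge k^2}(\ell_j^h)^*w_j=0\quad(h=1,\dots,r-k)$$
hold on some subspace $L\subseteq(\IC^k)^m$ of dimension $mk-r=n-k$. By
construction,
\begin{equation}\label{nomu}
\hbox{no non-zero } \mu\in\IR^m \hbox{ satisfies }
\mu\otimes\IC^k\subseteq L .
\end{equation}

Identify $\IC^n$ with $\IC^k\oplus L$. Let $X$ be the inclusion of the first
summand, and let $B_j:L\to\IC^k$ be the $j$th coordinate map. For
$\varepsilon>0$ and Hermitian operators $C_j$ on $L$, put
$$A_j=\begin{pmatrix}\varepsilon G_j&B_j\cr B_j^*&C_j\end{pmatrix}.$$
Then $F(X)>0$, and $X$ is critical by Proposition \ref{local} (a). The real
space $K$ of admissible variations $Y:\IC^k\to L$ does not depend on
$\varepsilon$ or on the $C_j$. Also $H=\varepsilon H_0$, where
$H_0(Y)=\sum_j\tr(G_jY^*C_jY)$.

We claim that the $C_j$ can be chosen so that $H_0$ is positive definite on
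$K$. If not, separate the linear space of all the forms $H_0|_K$ from the
open cone of positive definite forms. This gives finitely many $Y_a\in K$,
not all zero, such that $\sum_aH_0(Y_a)=0$ for every choice of the $C_j$.
Thus $\sum_aY_aG_jY_a^*=0$ for all $j$. Hence there is a non-zero positive
semidefinite operator $\Gamma$ on $(\IC^k)^m$, with range in $L$, such that
$$\sum_aY_aTY_a^*=(\tr T)\Gamma\qquad\hbox{for all } T\in M_k .$$
Put $M_{ai}=B_iY_a$. The blocks of $\Gamma$ satisfy
$\sum_aM_{ai}TM_{aj}^*=(\tr T)\Gamma_{ij}$. Let $x,x',v$ be unit vectors with
$x,x'\perp v$. Since $M_{ai}+M_{ai}^*$ is scalar,
$$x^*\Gamma_{ij}x'=\sum_a(x^*M_{ai}v)(v^*M_{aj}^*x')
=\sum_a(v^*M_{aj}x')(x^*M_{ai}^*v)=(x^*x')\,v^*\Gamma_{ji}v .$$
As $k\ge3$, a suitable $v$ exists for each orthonormal pair $x,x'$. So
$x^*\Gamma_{ij}x'=0$ for all such pairs, and $\Gamma_{ij}=c_{ij}I_k$ for some
scalars $c_{ij}$. Taking $x'=x$ gives $c_{ij}=c_{ji}$, so the Hermitian
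matrix $(c_{ij})$ is real. Any non-zero column $\mu$ of it violates
(\ref{nomu}). This proves the claim.

With these $C_j$, the coefficient of $s^2$ in (\ref{expand}) is
$$\sum_j\|R_j(Y)^\circ\|^2+2\varepsilon H_0(Y)
-2\varepsilon^2\sum_j\|YG_j\|^2 .$$
The first term is a positive semidefinite form with kernel $K$, and $H_0$ is
positive definite on $K$. So the whole form is positive definite for small
$\varepsilon>0$, and $X$ is a local minimizer. \qed

\section{Results on three matrices}

We now come to the main theorem.

\begin{theorem}\label{main}
Let $A_1,A_2,A_3$ be $n\times n$ Hermitian matrices. If $n\ge4k-3$, then
$\Lambda_k(A_1,A_2,A_3)\ne\emptyset$. Hence $N(3,k)=4k-3$.
\end{theorem}

The proof rests on two propositions. The first concerns cubic curves. We use
the following classical facts about a smooth cubic $\cC\subseteq\IP^2(\IC)$
defined over $\IR$; see \cite{GH}. Its real locus $\cC_{\IR}$ is non-empty.
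If $\cC\setminus\cC_{\IR}$ is disconnected, then it has two components, and
each has all of $\cC_{\IR}$ as its boundary. In this case $\cC_{\IR}$
consists of an oval, which bounds a disc in $\IP^2(\IR)$, and a one-sided
branch, which meets every real line.

\begin{proposition}\label{cubic}
Let $Z_1,Z_2,Z_3$ be $3\times3$ Hermitian matrices, and write
$Z(t)=\sum_jt_jZ_j$. Suppose that $\det Z(t)=0$ defines a smooth cubic $\cC$.
For $z=[t]\in\cC$, let $u$ be a unit vector in $\ker Z(t)$, and put
$$\nu(z)=(u^*Z_1u,\,u^*Z_2u,\,u^*Z_3u)\in\IR^3 .$$
Suppose that there is a continuous map $b:\cC\to\IR^3$ such that

{\rm (i)} $b(z)\cdot\nu(z)>0$ for all $z\in\cC_{\IR}$;

{\rm (ii)} $b(z)\notin{\rm span}_{\IR}\{\re t,\im t\}$ for all
$z=[t]\in\cC\setminus\cC_{\IR}$.

\noindent
Then $Z(e)$ is positive definite for some $e\in\IR^3$.
\end{proposition}

\pf The form $\det Z(t)$ has real coefficients. At a point where $Z(t)$ has
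rank at most one, all its partial derivatives vanish. So $Z(t)$ has rank two
on $\cC$, and $\nu$ is well defined and continuous. For $z=[t]$ with
$\|t\|=1$, let
$$g(z)=\re t\times\im t .$$
This vector does not depend on the choice of $t$. It vanishes exactly at the
real points, and $g(\bar z)=-g(z)$. Put $f=b\cdot g$ and $h=b\cdot\nu$. By
(ii), $f$ has no zero on $\cC\setminus\cC_{\IR}$. By (i), $h>0$ on a
neighborhood of $\cC_{\IR}$. Since $\sum_jt_j\nu_j=u^*Z(t)u=0$, the vector
$\nu$ is orthogonal to $\re t$ and $\im t$. Thus $\nu\times g=0$, and
\begin{equation}\label{parallel}
h\,g=f\,\nu\qquad\hbox{on } \cC .
\end{equation}

Let $z$ be a non-real point close to a real point $z_0$. By (i),
$\nu(z_0)\ne0$, so $\nu(z)\cdot\nu(\bar z)>0$. By (\ref{parallel}),
$$f(z)f(\bar z)\,\nu(z)\cdot\nu(\bar z)=-h(z)h(\bar z)\|g(z)\|^2<0 .$$
Hence $f$ takes both signs on $\cC\setminus\cC_{\IR}$, and this set is
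disconnected. Let $D$ be one of its components, and choose $e\in\IR^3$ with
$[e]$ inside the oval. A real line through $[e]$ meets the oval at least
twice and the other branch at least once. It therefore meets $\cC$ in three
distinct real points and nowhere else.

If $z=[t]$ is non-real and $g(z)\cdot e=0$, then the real line spanned by
$\re t$ and $\im t$ contains both $[e]$ and $z$. We have just seen that this
is impossible. So $f\,(g\cdot e)$ has no zero on the connected set $D$.
Replacing $e$ by $-e$ if necessary, we may assume that it is positive there.
By (\ref{parallel}),
$$f^2\,(\nu\cdot e)=h\,f\,(g\cdot e),$$
so $\nu\cdot e>0$ at the points of $D$ near $\cC_{\IR}$. By continuity,
$\nu\cdot e\ge0$ on $\cC_{\IR}$.

Finally, take $e'\in\IR^3$ independent of $e$. The line through $[e]$ and
$[e']$ meets $\cC$ in points $z_i=[e'-\lambda_ie]$, where
$\lambda_1,\lambda_2,\lambda_3$ are real and distinct. The corresponding
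kernel vectors satisfy $Z(e')u_i=\lambda_iZ(e)u_i$. As $Z(e)$ is invertible,
they are eigenvectors of $Z(e)^{-1}Z(e')$ and form a basis of $\IC^3$.
Moreover, $u_i^*Z(e)u_l=0$ for $i\ne l$, and
$u_i^*Z(e)u_i=\nu(z_i)\cdot e\ge0$. So $Z(e)$ is positive semidefinite and
invertible. \qed

From now until the end of the proof of Theorem \ref{main}, let $m=3$,
$k\ge2$ and $n=4k-3$, so that $r=3$. By Proposition \ref{inj}, a minimizer
$X$ with $F(X)>0$ is of one of two types.
\begin{itemize}
\item $q=3$ and $L=L_Z$. We call $X$ {\it regular} if
$\det\big(\sum_jt_jZ_j|_V\big)=0$ defines a smooth cubic.
\item $q=2$ and $L=\{w\in L_Z:\sum_j\ell_j^*w_j=0\}$ for some non-zero
$\ell\in L_Z$, unique up to a scalar. Write $\ell_j=\ell_j'+\ell_j''$ with
$\ell_j'\in V$ and $\ell_j''\in V^\perp$. We call $X$ {\it regular} if $k=2$,
or if $(\ell_1'',\ell_2'',\ell_3'')$ is not of the form $t\otimes w$ with
$t\in\IR^3$ and $w\in V^\perp$.
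\end{itemize}

\begin{proposition}\label{generic}
For almost every triple $\bA$ of $n\times n$ Hermitian matrices, either
$F_{\bA}$ has a zero or it has a regular global minimizer.
\end{proposition}

\pf Fix $q\in\{2,3\}$ with $q\le k$, and let $V=\IC^q\oplus0\subseteq\IC^k$.
Let $\cM_q$ be the set of all data $(U,a,Z,B,C)$ of the following kind:
\begin{itemize}
\item $U\in M_n$ is unitary, $a\in\IR^3$, and $C_1,C_2,C_3\in M_{n-k}$ are
Hermitian;
\item $Z_1,Z_2,Z_3\in M_k$ are traceless and Hermitian, and their ranges
have sum $V$;
\item $B=(B_1,B_2,B_3)$ is a linear map from $\IC^{n-k}$ to $L_Z$.
\end{itemize}
The triples $Z$ form an open subset of a real vector space, and
$\dim L_Z=3k-q$ is constant. So $\cM_q$ is a smooth manifold. Define a smooth
map $\pi$ on $\cM_q$ by $\pi(U,a,Z,B,C)=\bA$, where
$$A_j=a_jI_n+U\begin{pmatrix}Z_j&B_j\cr B_j^*&C_j\end{pmatrix}U^* ,$$
and let $X$ consist of the first $k$ columns of $U$. By Proposition
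\ref{local} (a), $X$ is a critical point of $F_{\bA}$. Conversely, every
critical point with $\dim V=q$ arises in this way after a unitary change of
basis of $\IC^k$.

Let $\cE_q\subseteq\cM_q$ be the set where $B$ is not injective or the
regularity condition fails. We show that $\cE_q$ has measure zero. Almost
every $B$ is injective, because $n-k=3k-3\le\dim L_Z$.

Suppose $q=3$. The discriminant of the cubic is a polynomial in $Z|_V$. It
does not vanish identically on traceless complex triples, since for
$\omega=e^{2\pi i/3}$ we have
$$\det\begin{pmatrix}t_1&t_2&t_3\cr t_3&\omega t_1&t_2\cr
t_2&t_3&\omega^2t_1\end{pmatrix}=t_1^3+t_2^3+t_3^3 .$$
The traceless Hermitian triples are a real form of this complex space, so
the discriminant is non-zero for almost all of them.

Suppose $q=2$ and $k\ge3$, and fix $Z$. We have
$L_Z=(L_Z\cap V^3)\oplus(V^\perp)^3$. The vectors $t\otimes w$ with
$t\in\IR^3$ and $w\in V^\perp$ form a set of real dimension $2(k-2)+2$, which
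is less than $6(k-2)$. So the excluded lines $[\ell]$ form a null set in the
projective space of $L_Z$. The map sending an injective $B$ to the line
$[\ell]$ orthogonal to its range is a submersion. Hence the excluded $B$ form
a null set.

By Sard's theorem, almost every $\bA$ is a regular value of $\pi$. On the
open set where $\pi$ is a submersion, it is locally a coordinate projection.
So Fubini's theorem shows that, for almost every $\bA$ and both values of
$q$, the fiber $\pi^{-1}(\bA)$ is a manifold (possibly empty) in which
$\cE_q$ has measure zero.

Take such an $\bA$, and suppose that $\min F_{\bA}>0$. A global minimizer
comes from a point of $\pi^{-1}(\bA)$ for one of the two values of $q$. Every
point of this fiber gives a critical point of $F_{\bA}$, so $F_{\bA}(X)$ is
locally constant on the fiber. A nearby point outside $\cE_q$ therefore gives
a regular global minimizer. \qed

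\noindent{\it Proof of Theorem \ref{main}.}
The lower bound is Example \ref{lower}, and the case $k=1$ is trivial. Let
$k\ge2$. By compressing, we may assume $n=4k-3$. Since $\cU_k$ is compact,
the triples with $\min F_{\bA}>0$ form an open set. If this set is non-empty,
Proposition \ref{generic} gives a triple with a regular global minimizer $X$
such that $F(X)>0$. We derive a contradiction in each of the two cases.

\medskip\noindent
{\bf Case 1.} Suppose $q=3$. Let $\cC$ be the smooth cubic defined by the
restrictions $Z_j|_V$. For $z=[t]\in\cC$, choose unit vectors $t$ and
$u\in V$ with $\sum_jt_jZ_ju=0$. Then $t\otimes u\in L_Z=L$, so we can define
$$y=B^{-1}(t\otimes u)\ne0,\qquad b(z)=(y^*A_1y,\,y^*A_2y,\,y^*A_3y).$$
Other choices of $t$ and $u$ multiply $y$ by a scalar of modulus one. So $b$
is a well defined continuous map on $\cC$.

If $z$ is real, choose $t$ real and put $Y=iyu^*$. Then
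$X^*A_jY=it_juu^*$ is skew-Hermitian, so $Y$ is admissible. By
(\ref{second}),
$$b(z)\cdot\nu(z)=H(Y)\ge\|y\|^2\sum_j\|Z_ju\|^2>0 .$$
This is condition (i) of Proposition \ref{cubic}. Condition (ii) holds by
Proposition \ref{exchange}. Hence some real linear combination of the
$Z_j|_V$ is positive definite. This is impossible, as they all have trace
zero.

\medskip\noindent
{\bf Case 2.} Suppose $q=2$. We use the quaternionic variations of Liu
\cite{Liu}, and extend them to the other $k-2$ columns. Take
$V=\IC^2\oplus0$, and regard the $Z_j$ as $2\times2$ matrices. Let
$\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The real span $\IH$ of
$Q=\{I_2,i\sigma_1,i\sigma_2,i\sigma_3\}$ is the quaternion algebra. It
contains each $iZ_j$, and $M+M^*$ is scalar for every $M\in\IH$.

The equations
$$\sum_j(iZ_j)M_j=0,\qquad\sum_j(\ell_j')^*M_j=0$$
impose at most $4+4$ real conditions on $(M_1,M_2,M_3)\in\IH^3$, which has
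real dimension $12$. Choose a non-zero solution. There is then a non-zero
$n\times2$ matrix $Y'$ with columns in $\cN$ such that
$$X^*A_jY'=\begin{pmatrix}M_j\cr0\end{pmatrix}\qquad(j=1,2,3).$$

If $k\ge3$, consider the real linear map
$$(\Omega_1,\Omega_2,\Omega_3)\mapsto\sum_j\Omega_j\ell_j''$$
from triples of skew-Hermitian operators on $V^\perp$ to $V^\perp$. We claim
that it is onto. Otherwise some non-zero $w\in V^\perp$ satisfies
$\re\tr(\Omega\,\ell_j''w^*)=0$ for all skew-Hermitian $\Omega$ and all $j$.
Then each $\ell_j''w^*$ is Hermitian, so each $\ell_j''$ is a real multiple
of $w$. This contradicts the regularity of $X$.

Fix $\tau\in Q$, and write $M_j\tau+(M_j\tau)^*=2\alpha_jI_2$ with
$\alpha_j\in\IR$. Choose skew-Hermitian $\Omega_j$ with
$\sum_j\Omega_j\ell_j''=\sum_j\alpha_j\ell_j''$, and put
$N_j=\alpha_jI_{k-2}+\Omega_j$. Then $\sum_j(\ell_j'')^*N_j=0$. (If $k=2$,
the blocks $N_j$ are absent.) It follows that
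$$\big((M_1\tau\oplus N_1)v,\ (M_2\tau\oplus N_2)v,\
(M_3\tau\oplus N_3)v\big)\in L\qquad\hbox{for all } v\in\IC^k .$$
So there is a variation $Y_\tau$ with $X^*A_jY_\tau=M_j\tau\oplus N_j$. It is
admissible, because $R_j(Y_\tau)=2\alpha_jI_k$, and its first two columns are
$Y'\tau$. Since $\sum_{\tau\in Q}\tau Z_j\tau^*=2(\tr Z_j)I_2=0$, we obtain
$$\sum_{\tau\in Q}H(Y_\tau)
=\sum_j\tr\Big(Y'^*A_jY'\sum_{\tau\in Q}\tau Z_j\tau^*\Big)=0 .$$
On the other hand, some $Z_j$ is non-zero, and a non-zero traceless Hermitian
$2\times2$ matrix is invertible. So (\ref{second}) gives
$H(Y_\tau)\ge\sum_j\|Y'\tau Z_j\|^2>0$ for every $\tau$, a contradiction.
\qed

We now translate these results into statements about codes.

\begin{corollary}\label{codes}
Let $\Phi$ be a quantum channel on $M_n$ with $p$ error operators.

{\rm (a)} If $p=2$, then $\Phi$ has a code of dimension $\lceil n/4\rceil$.

{\rm (b)} For any $p\ge2$, $\Phi$ has a code of dimension at least
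$\lfloor(n+p-1)/p^2\rfloor$.

\noindent
For all $n$ and $p$, some channel with $p$ error operators has no code of
dimension larger than $\lceil n/p^2\rceil$. In particular, {\rm (a)} is best
possible for every $n$.
\end{corollary}

\pf By the reduction in Section 1, we may take $m=p^2-1$. Part (a) is Theorem
\ref{main}. Part (b) follows from Theorem \ref{general}, since
$\lfloor\sqrt m\rfloor=p-1$.

For the last statement we extend the four-level example in \cite{Liu}.
Choose unit vectors $v_1,\dots,v_{p^2}\in\IC^p$ such that the matrices
$v_av_a^*$ are linearly independent. Choose orthogonal projections
$P_1,\dots,P_{p^2}$ of rank at most $\lceil n/p^2\rceil$ with sum $I_n$, and
put $T_i=\sum_a(v_a)_iP_a$. Then $\sum_iT_i^*T_i=I_n$, and the products
$T_i^*T_j=\sum_a\overline{(v_a)_i}(v_a)_jP_a$ have the same span as the
$P_a$. Example \ref{lower} now applies. \qed

Weaver's {\it lower quantum Tur\'an number} $T^\downarrow(n,k)$ is the least
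dimension of an operator system in $M_n$ that has no scalar compression of
rank $k+1$. In this notation, (\ref{conj}) reads
$T^\downarrow(n,k)=\lceil n/k\rceil$.

\begin{corollary}
If $n\le5k$, then $T^\downarrow(n,k)=\lceil n/k\rceil$.
\end{corollary}

\pf Example \ref{lower} gives $T^\downarrow(n,k)\le\lceil n/k\rceil$. An
operator system of dimension $d<\lceil n/k\rceil$ has $d\le4$ and
$n\ge dk+1$. It is spanned by $I_n$ and $d-1$ Hermitian matrices, so it has a
scalar compression of rank $k+1$. This is trivial for $d=1$. It follows from
\cite[Proposition 2.6]{W} for $d=2$, from \cite{LPS} for $d=3$, and from
Theorem \ref{main} for $d=4$. \qed

\begin{remark}\rm
Proposition \ref{cubic} has no direct analog for four matrices. The matrices
$Z_j=\sigma_j\oplus[0]$ for $j=1,2,3$ and $Z_4=\diag(1,1,-2)$ are traceless,
but $\nu=(u^*Z_ju)_{j=1}^4$ is non-zero for every unit vector $u$. Whenever
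$\sum_jt_jZ_ju=0$, the vector $\nu$ is orthogonal to $\re t$ and $\im t$. So
the choice $b=\nu$ satisfies the analogs of both (i) and (ii). A further idea
is therefore needed to prove (\ref{conj}) for $m\ge4$. The first open case is
whether $\Lambda_3(\bA)\ne\emptyset$ for any four Hermitian matrices of size
$11$.
\end{remark}

\end{document}
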